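\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title[A Sharp Bound for Pair Creation]
{Pair Creation in an External Field: \\ A Sharp Bound for the Interacting Dirac Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We estimate how far a time-dependent electromagnetic field can move the Dirac sea.
The expected number of created pairs is shown to be at most
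$C(1+\mu T)\int(|\vec E|^2+|\vec B|^2)\,d^4x$. Here $T$ is the duration of the field,
$\mu$ is the size of the potential in local gauges, and $C$ is a universal constant.
The bound is non-perturbative, gauge invariant and uniform in the mass, and it involves no
derivative of the field strength. We then construct fields in which pairs are created coherently,
proving that the exponent one of $\mu T$ is optimal. Contrary to what second order perturbation
theory and Schwinger's formula suggest, a field which is arbitrarily small in $L^2\cap L^\infty$
can create arbitrarily many pairs, and the yield of a bounded field can grow faster than the
space-time volume. We finally apply the bound to the rescaling of the fermionic projector.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
In Dirac's hole theory~\cite{dirac}, the vacuum is the state in which all solutions of negative
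energy are filled. A time-dependent external field lifts some of them to positive energy and
thereby creates electron-positron pairs. The expected number~$N$ of these pairs is the basic
quantity of the external field problem. It measures the Hilbert--Schmidt distance between the
Dirac seas of the distant past and the distant future, and it is finite if and only if the
scattering operator exists on Fock space~\cite{shale}. It also enters when one tries to single out
a Dirac sea at intermediate times. Finster and Grotz~\cite{FG} found that the operator given by the
causal perturbation expansion is not idempotent, and they corrected it by a formal power series in
an operator~$X$. As explained in Section~\ref{sec6}, the trace of the non-perturbative
counterpart of~$X$ is~$-2N$.

The size of~$N$ is well understood in two opposite regimes. Let $F=(\vec E,\vec B)$ be the field
strength, with the charge absorbed into the field. To {\em second order} in the potential, $N$ is
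the integral of $|\hat E|^2-|\hat B|^2$ over the momenta above the pair threshold, with a bounded
weight~\cite[Section~4-3]{IZ}. In a {\em constant electric field}, pairs are created at the rate
$(E^2/4\pi^3)\exp(-\pi m^2/E)$ per unit volume~\cite{schwinger,nikishov}. Both formulas suggest
the inequality
\begin{equation}\label{naive}
N\le C\int_{\R^4}|F|^2\,d^4x\:,\qquad |F|^2=|\vec E|^2+|\vec B|^2\:.
\end{equation}

For general fields, the rigorous results are mainly qualitative. The finiteness of~$N$ was proved
for sufficiently smooth potentials by Ruijsenaars~\cite{ruijsenaars} and Palmer~\cite{palmer},
and in other ways by Langmann and Mickelsson~\cite{LM} and by Deckert, D\"urr, Merkl and
Schottenloher~\cite{DDMS}. To our knowledge, no bound has been given which holds at arbitrary
field strength and needs only the regularity appearing in~\eqref{naive}. On the physics side, it is
known that interference between successive pulses enhances selected momentum modes~\cite{AD},
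and pulse shapes have been optimized numerically~\cite{KMWHA}. This leaves open how many pairs a
field can create at most.

The first main result of this paper is the inequality
\begin{equation}\label{main}
\boxed{\quad N\le C\,(1+\mu T)\int_{\R^4}|F|^2\,d^4x \quad}
\end{equation}
for fields of duration~$T$, with a constant which does not depend on the mass~$m\ge0$
(see Theorem~\ref{thmupper}, which also covers decaying fields). The inverse length~$\mu$
measures the potential~$A$ in local gauges. One can always take $\mu=\|A\|_\infty$ or
$\mu=\|F\|_\infty^{1/2}$. In particular, every bounded potential of finite duration with
$F\in L^2$ has a scattering operator on Fock space.

The second main result is that~\eqref{naive} is {\em false} and that the exponent of~$\mu T$
in~\eqref{main} is {\em optimal}. For every mass and every $\varepsilon>0$, we construct smooth,
compactly supported potentials with
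\[ \|F\|_{L^2}+\|F\|_{L^\infty}\to0\qquad\text{and}\qquad N\ge(\mu T)^{1-\varepsilon}\to\infty \]
(see Theorem~\ref{thmlower} and Corollary~\ref{corsharp}). The same construction shows that pair
creation is {\em not extensive}. In a space-time cube of side~$L$, the constant-field rate gives
of the order~$L^4$ pairs. But for any fixed bound on~$|F|$, however small, the maximal number of
pairs is at least $L^{14/3-\varepsilon}$ for large~$L$ (see Corollary~\ref{corbox}). For this last
problem our upper bound is of the order~$L^5$, and we do not determine the exact exponent.

Both results reflect the same mechanism. During a time~$1/\mu$, the inequality~\eqref{naive}
does hold. To prove this, we compare the evolving sea with an instantaneous one, as
in~\cite{fierz,LM}, and use that the relativistic two-particle phase space is bounded. This fact
also underlies the $L^4$-estimate for the wave equation~\cite{foschi}. The amplitudes of the~$\mu T$
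time slices may then add up coherently, which gives~\eqref{main}. To make them do so, we confine
electron and positron to a narrow channel in which both move at almost the speed of light.
Channeling is familiar from crystals~\cite{BKS}. The new ingredient is a channel in which the two
particles also stay together in the longitudinal direction, for many modes at once. It is obtained
from the two-dimensional Coulomb problem, whose ground state energy is linear in the particle's
mass.

We proceed in the following order. Section~\ref{sec2} fixes the setting, and Section~\ref{sec3}
proves the upper bound. The channel fields are analyzed in Section~\ref{sec4}, and in
Section~\ref{sec5} we draw the conclusions stated above. Section~\ref{sec6} returns to the
fermionic projector. The transverse potential of the channel is constructed in Appendix~\ref{appA}.

\section{The Number of Pairs}\label{sec2}
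On $L^2(\R^3,\C^4)$ we consider the free Dirac Hamiltonian and its sign,
\[ H_0=\vec\alpha\cdot\vec p+\beta m\:,\qquad \Sigma=\sgn H_0=P_+-P_-\:, \]
where $\vec p=-i\nabla$ and $m\ge0$. We write $\omega(p)=\sqrt{p^2+m^2}$ and
$\la x\ra=\sqrt{1+x^2}$. A real potential $A=(A_0,\vec A)$ is called {\em admissible} if it is bounded
and $\int\|A(t)\|_\infty\,dt<\infty$. Its field strength is
$\vec E=-\nabla A_0-\partial_t\vec A$, $\vec B=\nabla\times\vec A$. As usual for external fields,
we impose no condition on the current generating~$A$. The Dirac equation
\[ i\partial_t\psi=\big(H(t)+A_0(t)\big)\psi\:,\qquad H(t)=H_0-\vec\alpha\cdot\vec A(t)\:, \]
has a unitary propagator $U(t,s)$, and the scattering operator
\[ S=\lim_{t_2\to\infty,\;t_1\to-\infty}e^{it_2H_0}\,U(t_2,t_1)\,e^{-it_1H_0} \]
exists as a norm limit. The squared Hilbert--Schmidt norms of $P_+SP_-$ and $P_-SP_+$ are the
expected numbers of created electrons and positrons (see~\cite[Chapter~10]{thaller}). We set
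\begin{equation}\label{Ndef}
N=\frac12\Big(\|P_+SP_-\|_\HS^2+\|P_-SP_+\|_\HS^2\Big)=\frac18\,\|S^*\Sigma S-\Sigma\|_\HS^2\:.
\end{equation}

We use four standard facts. First, the Dirac equation is covariant under the gauge transformations
$\psi\to e^{i\chi}\psi$, $(A_0,\vec A)\to(A_0-\partial_t\chi,\vec A+\nabla\chi)$.
Second, both $U(t,s)$ and $e^{isH(t)}$ propagate at speed at most one. Third, the Hilbert--Schmidt
norm is lower semicontinuous under weak operator convergence. Finally, $N$ and $\|F\|_{L^2}$ are
invariant under the scaling
\begin{equation}\label{scaling}
A(x)\to\lambda A(\lambda x)\:,\qquad m\to\lambda m\:.
\end{equation}

\begin{Def}
The potential~$A$ has {\bf scale} $\mu>0$ if on every axis-parallel cube in~$\R^4$ of side~$1/\mu$
there is a Lipschitz gauge transformation after which $|A|\le\mu$ on this cube.
\end{Def}

\begin{Lemma}\label{lemscale}
If $\|A\|_\infty\le\mu$ or $\|F\|_\infty\le\mu^2$, then $A$ has scale~$\mu$.
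\end{Lemma}
\begin{proof}
The first case is trivial. In the second case let~$A$ be smooth, and pass to the radial gauge
about the center of the cube. There $|A|$ is bounded by $\frac12\|F\|_\infty$ times the distance to
the center, which is at most~$1/\mu$. For general~$A$ we mollify. The resulting gauge functions
are uniformly Lipschitz, so that after subtracting constants a subsequence converges.
\end{proof}

\section{The Upper Bound}\label{sec3}
In this section, $C$ denotes universal constants.

\begin{Thm}\label{thmupper}
For every $m\ge0$ and every admissible potential of scale~$\mu$,
\begin{equation}\label{upper}
\sqrt N\le C\sum_{n\in\Z}\|F\|_{L^2([\frac n\mu,\frac{n+1}\mu]\times\R^3)}\:.
\end{equation}
In particular, if $F$ vanishes outside a time interval of length~$T$, then~\eqref{main} holds.
\end{Thm}

The Shale--Stinespring theorem~\cite{shale} states that $S$ is implemented by a unitary operator
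on the Fock space of the free Dirac field if and only if $N<\infty$. This has the following consequence.

\begin{Corollary}
If $A$ is bounded and vanishes for large~$|t|$, and if $F\in L^2(\R^4)$, then $S$ is unitarily
implementable.
\end{Corollary}

In preparation for the proof, we split the sign function into an ultraviolet and an infrared part.
If $\varphi'(x)=\int\kappa(s)e^{isx}ds$ with $\kappa\in L^1$, then Duhamel's formula shows
that for self-adjoint~$H$ and bounded symmetric~$W$,
\begin{equation}\label{Dphi}
\partial\varphi(H)[W]:=\frac d{d\lambda}\varphi(H+\lambda W)\Big|_{\lambda=0}
=\int_\R\kappa(s)\int_0^1e^{i\tau sH}\,W\,e^{i(1-\tau)sH}\,d\tau\,ds\:.
\end{equation}
For any bounded~$W$, the right side is at most $\|\kappa\|_1\|W\|$, both in the operator norm and in
the Hilbert--Schmidt norm. The function $f_0=\frac2\pi\arctan$ corresponds to
$\kappa=e^{-|s|}/\pi$. We choose an even function $\vartheta\in C_0^\infty((-1,1))$ which equals
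one near the origin, and let $f$ be the odd function corresponding to
$\kappa=\vartheta(s)e^{-|s|}/\pi$. Then $f_1:=f_0-f$ is a Schwartz function. Consequently,
$g:=\sgn-f$ satisfies
\begin{equation}\label{gbound}
|g(x)|\le C\la x\ra^{-1}\:,\qquad|g'(x)|\le C\la x\ra^{-2}\qquad(x\ne0)\:.
\end{equation}

We cut~$g$ off smoothly on the dyadic shells $|x|\sim2^{-n}$ and $|x|\sim2^n$, obtaining odd functions
$g_n\in C_0^\infty(\R\setminus\{0\})$ with $g_n(H_0)\to g(H_0)$ strongly. The operator $G=g_n(H_0)$ is
convolution with a Schwartz function~$G(r)$. Its symbol is $g_n(\omega)H_0(p)/\omega$, and
by~\eqref{gbound} the gradient of this symbol is bounded by $C|p|^{-1}\la p\ra^{-1}$. Hence
\begin{equation}\label{rG}
\int_{\R^3}|r|^2\,|G(r)|^2\,d^3r\le C\qquad\text{uniformly in $n$ and $m$}\:.
\end{equation}
We make~$G$ gauge covariant by the usual phase factor~\cite{schwinger,DM}, defining $G^A(t)$ as
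the operator with kernel
\[ e^{i\Lambda(t,x,y)}\,G(r)\:,\qquad\Lambda=\int_0^1\vec A(t,y+sr)\cdot r\,ds\:,\qquad r=x-y\:. \]

\begin{proof}[Proof of Theorem~\ref{thmupper}]
The last statement follows from~\eqref{upper} and the Schwarz inequality.
By~\eqref{scaling} we may assume that $\mu=1/12$. It then suffices to show that
\[ \sqrt N\le C\,\|F\|_*\:,\qquad\|F\|_*:=\sum_{n\in\Z}\|F\|_{L^2([n,n+1]\times\R^3)}\:. \]
Convolving~$A$ with a mollifier of small radius increases $\|F\|_*$ at most by a factor two. As
the radius tends to zero, the scattering operators converge strongly, by Duhamel's formula and
dominated convergence. In view of lower semicontinuity, we may thus assume the following:
$A$ is smooth with bounded derivatives, $\|A(t)\|_\infty\to0$ as $|t|\to\infty$, and for every
cube of side~$10$ there is a smooth gauge transformation after which $|A|\le1$ on this cube.

Set $\Sigma(t)=f(H(t))+G^A(t)$. Lemmas~\ref{lemIR} and~\ref{lemUV} below show that for all
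integers $t_1<t_2$,
\[ \big\|U(t_2,t_1)^*\,\Sigma(t_2)\,U(t_2,t_1)-\Sigma(t_1)\big\|_\HS\le C\,\|F\|_*\:. \]
As $|t|\to\infty$, the operator $\Sigma(t)$ converges in norm to $\Sigma_n:=(f+g_n)(H_0)$. This
follows from~\eqref{Dphi} for the first summand and from the Schur test for the second.
Conjugating with $e^{it_1H_0}$ and taking the limit, we obtain
$\|S^*\Sigma_nS-\Sigma_n\|_\HS\le C\|F\|_*$. Since $\Sigma_n\to\Sigma$ strongly, the claim
follows from~\eqref{Ndef}.
\end{proof}

We now supply the two lemmas, under the assumptions made in the above proof.

\begin{Lemma}\label{lemIR}
$\|U(t_2,t_1)^*\,G^A(t_2)\,U(t_2,t_1)-G^A(t_1)\|_\HS\le C\,\|F\|_*$.
\end{Lemma}
\begin{proof}
Since $G$ commutes with~$H_0$, the operator $\partial_tG^A+i[H+A_0,G^A]$ has the kernel
\[ ie^{i\Lambda}\Big\{\big(\partial_t\Lambda+A_0(x)-A_0(y)\big)G(r)
+\vec\alpha\cdot\big(\nabla_x\Lambda-\vec A(x)\big)G(r)
+G(r)\,\vec\alpha\cdot\big(\nabla_y\Lambda+\vec A(y)\big)\Big\}\:. \]
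The three round brackets containing~$\Lambda$ are equal to
\[ -\int_0^1r\cdot\vec E\,ds\:,\qquad\int_0^1s\,r\times\vec B\,ds\:,\qquad
\int_0^1(1-s)\,r\times\vec B\,ds\:, \]
with the fields evaluated at $(t,y+sr)$. We take the $L^2$-norm in~$y$ for fixed~$r$ and then
use~\eqref{rG}. This bounds the Hilbert--Schmidt norm by $C\|F(t)\|_{L^2(\R^3)}$.
Integrating over~$t$ gives the result.
\end{proof}

The ultraviolet part is based on the following estimate for a unit time interval $I=[t_0,t_0+1]$.

\begin{Lemma}\label{lemlocal}
Suppose that $|A|\le1$ everywhere, and let $W\in L^2(I\times\R^3)$ be a bounded, Hermitian
matrix-valued function. Then
\[ \Big\|\int_IU(t,t_0)^*\,\partial f(H(t))[W(t)]\,U(t,t_0)\,dt\Big\|_\HS\le C\,\|W\|_{L^2(I\times\R^3)}\:. \]
\end{Lemma}
\begin{proof}
Let $Z(t)$ be the off-diagonal part of $\partial f_0(H_0)[W(t)]$ with respect to~$P_\pm$.
We first show that for fixed~$t$,
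\begin{equation}\label{reduce}
\big\|\partial f(H)[W]-Z\big\|_\HS\le C\,\|W\|_{L^2(\R^3)}\:.
\end{equation}
For real~$y$ with $|y|\ge1$, we set $R_y=(H-iy)^{-1}$ and $R_y^0=(H_0-iy)^{-1}$. By the Schwarz inequality,
\begin{equation}\label{RWR}
\|R_y^0WR_y^0\|_\HS^2\le C\iint\frac{|\hat W(p-p')|^2}{(p^2+y^2)(p'^2+y^2)}\,d^3p\,d^3p'
\le\frac C{|y|}\,\|W\|_2^2\:.
\end{equation}
With $V=H-H_0$ we have $R_yWR_y=(1-R_yV)\,R_y^0WR_y^0\,(1-VR_y)$, and therefore
\[ \|R_yWR_y-R_y^0WR_y^0\|_\HS\le C\,|y|^{-3/2}\,\|W\|_2\:. \]
Since $\partial f_0(H)[W]=-\frac1\pi\int_{|y|\ge1}R_yWR_y\,dy$, it follows that
$\partial f_0(H)[W]-\partial f_0(H_0)[W]$ obeys the bound in~\eqref{reduce}.
Next we write $f_1(H)=R_1f_2(H)R_1$ with a Schwartz function~$f_2$. The product rule
and~\eqref{Dphi} give
\[ \partial f_1(H)[W]=\partial f_2(H)[R_1WR_1]-R_1WR_1\,f_2(H)R_1-R_1f_2(H)\,R_1WR_1\:, \]
which obeys the same bound. Finally, up to a constant, $\partial f_0(H_0)[W]$ has the momentum
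space kernel
\[ \sum_{\sigma,\sigma'=\pm}\frac{f_0(\sigma\omega)-f_0(\sigma'\omega')}{\sigma\omega-\sigma'\omega'}\:
P_\sigma(p)\,\hat W(p-p')\,P_{\sigma'}(p')\:, \]
where $\omega=\omega(p)$ and $\omega'=\omega(p')$. For $\sigma=\sigma'$, the quotient is at most
$\la\omega\ra^{-1}\la\omega'\ra^{-1}$, so that these two blocks are estimated as
in~\eqref{RWR}. This proves~\eqref{reduce}.

For $\sigma\ne\sigma'$, the quotient is at most $2/(\omega+\omega')\le(\omega\omega')^{-1/2}$.
We introduce
\[ Y(t)=\int_{t_0}^te^{i(s-t_0)H_0}\,Z(s)\,e^{-i(s-t_0)H_0}\,ds \]
and denote the space-time Fourier transform of $1_{[t_0,t]}W$ by~$\hat W_t$. Then
\[ \|Y(t)\|_\HS^2\le C\sum_\pm\iint\big|\hat W_t\big(\pm(\omega+\omega'),p-p'\big)\big|^2\,
\frac{d^3p\,d^3p'}{\omega\,\omega'}\:. \]
The image of the measure $d^3p\,d^3p'/(\omega\omega')$ under the map
$(p,p')\mapsto(\tau,q)=(\omega+\omega',p-p')$ is the two-particle phase space. It is Lorentz
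invariant, and a computation at $q=0$ gives its density
\[ 2\pi\sqrt{1-\frac{4m^2}{\tau^2-q^2}}\;\le\;2\pi\qquad\text{on}\quad\tau>\sqrt{q^2+4m^2}\:. \]
By Plancherel's theorem, $\|Y(t)\|_\HS\le C\|W\|_{L^2(I\times\R^3)}$ for all $t\in I$.

The operator $\Omega(t)=e^{i(t-t_0)H_0}U(t,t_0)$ is unitary, and $\|\dot\Omega\|\le2$. An integration
by parts yields
\[ \int_IU^*ZU\,dt=\int_I\Omega^*\dot Y\Omega\,dt
=\Omega^*Y\Omega\big|_{t_0+1}-\int_I\big(\dot\Omega^*Y\Omega+\Omega^*Y\dot\Omega\big)\,dt\:. \]
The Hilbert--Schmidt norm of the right side is at most $5\sup_t\|Y(t)\|_\HS$. Together
with~\eqref{reduce}, this completes the proof.
\end{proof}

\begin{Lemma}\label{lemUV}
$\|U(t_2,t_1)^*f(H(t_2))\,U(t_2,t_1)-f(H(t_1))\|_\HS\le C\,\|F\|_*$.
\end{Lemma}
\begin{proof}
Abbreviating $U=U(t,t_0)$, we have
\[ \frac d{dt}\,U^*f(H)\,U=U^*\,\partial f(H)[\vec\alpha\cdot\vec E]\,U\:. \]
Indeed, both sides are gauge covariant, and in the gauge $A_0=0$ the identity holds because $H$
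commutes with~$f(H)$ and $\dot H=\vec\alpha\cdot\vec E$. It thus suffices to show that the
integral~$\Gamma$ of the right side over $I=[t_0,t_0+1]$ satisfies
$\|\Gamma\|_\HS\le C\|\vec E\|_{L^2(I\times\R^3)}$.

We partition~$\R^3$ into unit cubes~$Q_j$ and denote the concentric cubes of side five by~$Q_j^*$.
Replacing $\vec\alpha\cdot\vec E$ by $W_j=1_{Q_j}\vec\alpha\cdot\vec E$ gives operators~$\Gamma_j$
whose sum converges weakly to~$\Gamma$. For the function~$f$, the $s$-integral in~\eqref{Dphi}
extends only over $|s|\le1$. By finite propagation speed,
$\Gamma_j=1_{Q_j^*}\Gamma_j1_{Q_j^*}$, and for given~$W_j$ this operator depends only on the
values of~$A$ on $I\times Q_j^*$. A gauge transformation merely conjugates it by a unitary
operator. After transforming the gauge and cutting off the potential away from
$I\times Q_j^*$, we can therefore apply Lemma~\ref{lemlocal} to obtain
$\|\Gamma_j\|_\HS\le C\|\vec E\|_{L^2(I\times Q_j)}$. The supports of the kernels of the~$\Gamma_j$
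overlap at most $125$ times, so that
\[ \|\Gamma\|_\HS^2\le125\sum_j\|\Gamma_j\|_\HS^2\le C\,\|\vec E\|_{L^2(I\times\R^3)}^2\:.\qedhere \]
\end{proof}

\section{Coherent Pair Creation in a Channel}\label{sec4}
We now construct fields for which the contributions of the time slices add up in phase.
We write $\vec x=(y,x_3)$ with $y\in\R^2$ and choose units in which the channel has width of order one.
Below, $K$ is the longitudinal momentum of the particles, $M$ is the order of~$\mu T$, and $\eta$ is
the amplitude of the transitions. The parameter~$\ell$ is the length of the channels, and $J$ is the
set of their transverse positions.

\begin{Thm}\label{thmlower}
For every $\varepsilon\in(0,\frac12]$ there are positive constants $c,C,M_0,\eta_0,\nu_0$ with the
following property. Suppose that
\[ m^2\le\nu_0\:,\qquad K\ge M\ge M_0\:,\qquad M^{-1/2}\le\eta\le\eta_0\:,\qquad\ell\ge1\:, \]
and let $J$ be a finite, non-empty subset of $M^\varepsilon\Z^2$. Then there are $v\in(0,2)$ and a
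smooth potential with compact support in
\[ \big\{0<t<KM,\quad|x_3-vt|<3\ell,\quad\dist(y,J)<C\big\} \]
such that
\begin{equation}\label{lower}
|A|\le\frac CK\:,\qquad|F|\le C\Big(\frac1K+\frac\eta M\Big)\:,\qquad
N\ge c\,\eta^2KM^{-\varepsilon}\,\ell\,|J|\:.
\end{equation}
\end{Thm}

The channel is described by the next lemma, which is proved in Appendix~\ref{appA}.

\begin{Lemma}\label{lemchannel}
For every $n\ge2$ there are $\nu_0,s_0>0$, a point $y_*\in\R^2$ and real potentials
$V=V_\nu\in C_0^\infty(\R^2)$, $0\le\nu\le\nu_0$, with the following properties. They are supported
in a fixed ball, depend continuously on~$\nu$ in~$C^\infty$, and satisfy $V(y_*-y)=-V(y)$.
For $|k-1|\le s_0$, the operator $k^{-1}(-\Delta+\nu)+V$ has a ground state of energy
$e(k)\le-\frac12$, and with $e_0=e(1)$, $e_1=e'(1)$,
\begin{equation}\label{flat}
|e(k)-e_0-e_1(k-1)|\le C\,|k-1|^n\qquad\text{uniformly in $\nu$}\:.
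\end{equation}
\end{Lemma}

We denote the positive, normalized ground state by~$w_k^+$ and set $w_k^-(y)=w_k^+(y_*-y)$. Then
\begin{equation}\label{eigen}
\big(k^{-1}(-\Delta+\nu)+\sigma V\big)\,w_k^\sigma=e(k)\,w_k^\sigma\qquad(\sigma=\pm)\:.
\end{equation}
As the ground state is simple and isolated, $w_k^\sigma\in L^2$ is smooth in~$k$, and all its
$k$-derivatives are continuous in $(k,\nu)$. Moreover, $\|w_k^\sigma\|_{H^2}\le C$ and
$w_k^\sigma(y)\le Ce^{-c|y|}$, uniformly in~$k$ and~$\nu$.

\begin{proof}[Proof of Theorem~\ref{thmlower}]
We apply Lemma~\ref{lemchannel} with $n\ge2/\varepsilon$ and $\nu=m^2$. All constants may depend
on~$\varepsilon$, but on none of the other parameters. We set
\[ \delta=M^{-\varepsilon}\:,\qquad T=KM\:,\qquad
\theta=K(x_3-t)-\frac{e_0\,t}{2K}\:,\qquad v=1+\frac{e_1}{2K^2}\:. \]

\smallskip\noindent{\em Step 1: The potential.}
We take $A_0=-A_3=\phi/2$ and $A_1=A_2=0$. The interaction term in the Hamiltonian is then
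$\phi\,\Pi$ with the projector $\Pi=\frac12(1+\alpha_3)$. Let $\chi_1\in C_0^\infty((0,T))$ be equal
to one on $[K/M,T-K/M]$, with $|\chi_1'|\le2$. Let $\chi_2\in C_0^\infty((-3,3))$ be equal to one
on $[-2,2]$, and let $\zeta\in C_0^\infty(\R^2)$ be non-zero. All three functions take values
in~$[0,1]$. We define $\phi=\phi_1+\phi_2$ by
\begin{align*}
\phi_1&=\frac1{2K}\:\chi_1(t)\,\chi_2\Big(\frac{x_3-vt}\ell\Big)\sum_{j\in J}V(y-j)\:,\\
\phi_2&=\frac\eta T\,\cos(2\theta)\:\chi_1(t)\,\chi_2\Big(\frac{x_3-vt}\ell\Big)\sum_{j\in J}\zeta(y-j)\:.
\end{align*}
Thus $\phi_1$ forms the channels, and $\phi_2$ drives the transitions. For large~$M_0$, the
summands in each sum have disjoint supports. The first two bounds in~\eqref{lower} follow, and
\begin{equation}\label{phi2}
\int\|\phi_2(t)\|_\infty\,dt\le\eta\:.
\end{equation}

\smallskip\noindent{\em Step 2: Wave packets which do not disperse.}
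The operator $D=\alpha_1p_1+\alpha_2p_2+\beta m$ anti-commutes with~$\alpha_3$, and
$D^2=-\Delta_y+\nu$. We fix a unit spinor with $\Pi\xi=\xi$ and set
\[ \tilde e=e_0+e_1(k-1)\:,\qquad d=2Kk+\frac{\tilde e}{2K}\:, \]
\[ \Psi_k^\sigma=\exp\Big(i\sigma\Big[Kk(x_3-t)-\frac{\tilde e\,t}{2K}\Big]\Big)\,
\Big(1+\frac{\sigma D}d\Big)\,w_k^\sigma(y)\,\xi\:. \]
Let us apply $H_0+V\Pi/(2K)-i\partial_t$ to~$\Psi_k^\sigma$. The component in the kernel of~$\Pi$
vanishes by the choice of~$d$. Apart from the exponential, the other component is
\begin{equation}\label{residual}
\frac\sigma{2K}\Big(\frac{2K}d\,D^2+\sigma V-\tilde e\Big)w_k^\sigma\,\xi
\overset{\eqref{eigen}}=\frac\sigma{2K}\Big(e(k)-\tilde e+\Big(\frac{2K}d-\frac1k\Big)D^2\Big)w_k^\sigma\,\xi\:.
\end{equation}
For $|k-1|\le\delta$, its norm in $L^2(\R^2)$ is at most $CK^{-1}(\delta^n+K^{-2})\le CK^{-1}M^{-2}$.

We choose a real, even function $a\in C_0^\infty((-1,1))$ with $\int a^2=1$. For $j\in J$ and
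$|z|\le\ell$ we form the wave packets
\begin{equation}\label{packet}
\psi^\sigma=\sqrt{\frac{K\delta}{2\pi}}\int a(s)\,e^{i\sigma[\theta+K\delta s(x_3-vt-z)]}\,
\Big(1+\frac{\sigma D}d\Big)w_k^\sigma(y-j)\,\xi\,ds\:,\quad k=1+\delta s\:.
\end{equation}
They are superpositions of the modes $\Psi_k^\sigma$, translated by~$j$, and both move rigidly at
the same speed~$v$. Plancherel's theorem in~$x_3$ gives
\begin{equation}\label{norms}
\|\Pi\psi^\sigma\|=1\:,\qquad\|(1-\Pi)\psi^\sigma\|\le\frac CK\:,\qquad
\|(x_3-vt-z)^4\,\Pi\psi^\sigma\|\le\frac C{(K\delta)^4}\le\frac C{M^2}\:,
\end{equation}
where for the last bound we integrated by parts in~$s$. The $x_3$-momentum of~$\psi^\sigma$
lies in $\sigma K[1-\delta,1+\delta]$, and~\eqref{residual} implies that
$\|(H_0-\sigma|p_3|)\psi^\sigma\|\le C$. Hence
\begin{equation}\label{signs}
\la\psi^+(t),\psi^-(t)\ra=0\:,\qquad\|P_-\psi^+(t)\|+\|P_+\psi^-(t)\|\le\frac CK\:.
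\end{equation}

We claim that
\begin{equation}\label{approx}
\int_0^T\big\|(H_0+\phi_1\Pi-i\partial_t)\,\psi^\sigma\big\|\,dt\le\frac CM\:.
\end{equation}
There are four contributions. The residual~\eqref{residual} gives $CTK^{-1}M^{-2}=C/M$.
The set where $\chi_1\ne1$ has length at most~$2K/M$ and gives~$C/M$, because $|\phi_1|\le C/K$.
Where $\chi_2\ne1$ we have $|x_3-vt-z|\ge1$, so that by~\eqref{norms} this region
gives~$C/M$ as well. The channels other than~$j$ give $CMe^{-cM^\varepsilon}$ due to the
exponential decay of~$w_k^\sigma$. This proves~\eqref{approx}. Denoting the propagator
of $H_0+\phi_1\Pi$ by~$U_1$, we conclude that
\begin{equation}\label{follow}
\|U_1(t,t')\,\psi^\sigma(t')-\psi^\sigma(t)\|\le\frac CM\qquad\text{for all }t,t'\in[0,T]\:.
\end{equation}

\smallskip\noindent{\em Step 3: The transition amplitude.}
We apply Duhamel's formula twice, treating $\phi_2\Pi$ as the perturbation. Using~\eqref{phi2},
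\eqref{signs} and~\eqref{follow}, we get
\begin{equation}\label{amplitude}
\la\psi^+(T),U(T,0)\,\psi^-(0)\ra=-i\int_0^T\la\psi^+,\phi_2\,\Pi\,\psi^-\ra\,dt+O\big(\eta^2+M^{-1}\big)\:.
\end{equation}
Replacing $w_k^\sigma$ by $w_1^\sigma$ in~\eqref{packet} shows that, up to an error of norm~$O(\delta)$,
\[ \Pi\psi^\sigma=e^{i\sigma\theta}\,h(x_3-vt-z)\,w_1^\sigma(y-j)\,\xi\:. \]
Here $h$ is real, independent of~$\sigma$ and normalized in~$L^2(\R)$, and its Fourier transform is
supported in $[-K\delta,K\delta]$. In the product
$e^{-2i\theta}\cos(2\theta)=\frac12+\frac12e^{-4i\theta}$, the second summand has the
frequency~$4K$ in~$x_3$ and therefore integrates to zero against~$h^2$. The cutoffs and the other
channels are estimated as in Step~2. It follows that
\[ \int_0^T\la\psi^+,\phi_2\,\Pi\,\psi^-\ra\,dt=\eta\Big(\frac\rho2+O(\delta)\Big)\:,\qquad
\rho=\int_{\R^2}\zeta\,w_1^+\,w_1^-\,d^2y\:. \]
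Since the ground states are positive and continuous in~$\nu$, the number~$\rho$ has a positive lower bound.
For small~$\eta_0$ and large~$M_0$, the amplitude~\eqref{amplitude} thus has modulus at
least~$\rho\eta/3$. By~\eqref{norms} and~\eqref{signs}, we may replace $\psi^+(T)$ by
$P_+\psi^+(T)$ and $\psi^-(0)$ by $P_-\Pi\psi^-(0)$ at the cost of an error $O(1/K)$. Using again that
$\eta\ge M^{-1/2}$, we obtain
\begin{equation}\label{single}
\|P_+SP_-\varphi\|\ge c\,\eta\qquad\text{for}\quad\varphi:=\Pi\psi^-(0)\:.
\end{equation}

\smallskip\noindent{\em Step 4: Counting the modes.}
We let $j$ run through~$J$ and take $z=\pi l/(K\delta)$ with $l\in\Z$ and $|z|\le\ell$. This gives
at least $K\delta\ell\,|J|/\pi$ vectors~$\varphi_{jl}$. By the exponential decay and the Schur test, the
Gram matrix of the functions $w_k^-(\cdot-j)$ has norm at most~$C$. Hence for any coefficients~$c_{jl}$,
\begin{align*}
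\Big\|\sum_{j,l}c_{jl}\,\varphi_{jl}\Big\|^2
&=\int a(s)^2\,\Big\|\sum_{j,l}c_{jl}\,e^{i\pi ls}\,w_k^-(\cdot-j)\Big\|^2ds\\
&\le C\sum_j\int_{-1}^1\Big|\sum_lc_{jl}\,e^{i\pi ls}\Big|^2ds=2C\sum_{j,l}|c_{jl}|^2\:.
\end{align*}
This implies that $\sum_{j,l}\|P_+SP_-\varphi_{jl}\|^2\le2C\,\|P_+SP_-\|_\HS^2\le4CN$. Inserting~\eqref{single}
gives the last bound in~\eqref{lower}.
\end{proof}

\section{Optimality and the Failure of Extensivity}\label{sec5}
A single short channel already shows that the exponent in~\eqref{main} cannot be lowered.

\begin{Corollary}\label{corsharp}
Let $m\ge0$ and $\varepsilon\in(0,1)$. For all large~$\Theta$ there is a potential
$A\in C_0^\infty(\R^4)$, of duration~$T$, such that
\[ T\,\|A\|_\infty\le\Theta\qquad\text{and}\qquad N\ge\Theta^{1-\varepsilon}\:, \]
whereas $\|A\|_\infty+\|F\|_\infty+\|F\|_{L^2}\to0$ as $\Theta\to\infty$.
\end{Corollary}
\begin{proof}
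We apply Theorem~\ref{thmlower} with $\varepsilon'=\varepsilon/3$. After a fixed
scaling~\eqref{scaling}, we may assume that $m^2\le\nu_0$. We choose
\[ K=M^{1+\varepsilon'}\:,\qquad\eta=M^{-\varepsilon'}\:,\qquad\ell=1\:,\qquad J=\{0\}\:. \]
Then $|A|+|F|\le C/K$, and the support has volume at most~$CKM$. Thus
$\|F\|_{L^2}^2\le CM^{-\varepsilon'}$ and $T\|A\|_\infty\le CM$, whereas
$N\ge cM^{1-2\varepsilon'}$. It remains to set $M=\Theta/C$.
\end{proof}

We next fill a cube with channels. Let $\mathcal N(F_0,L)$ be the supremum of~$N$ over all
$A\in C_0^\infty((0,L)^4)$ with $|F|\le F_0$. For a purely electric field, the constant-field rate
would give at most $(F_0L^2)^2/4\pi^3$ pairs.

\begin{Corollary}\label{corbox}
For every $\varepsilon\in(0,\frac12]$ there are $c_\varepsilon,C_\varepsilon>0$ such that for all
$m\ge0$ and $F_0>0$,
\[ c_\varepsilon\,(F_0L^2)^{\frac73-\varepsilon}\le\mathcal N(F_0,L)\le C\,(F_0L^2)^{\frac52}
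\qquad\text{if}\quad F_0L^2\ge C_\varepsilon\Big(1+\frac{m^2}{F_0}\Big)^3\:. \]
\end{Corollary}
\begin{proof}
The upper bound is~\eqref{main} with $\mu=\sqrt{F_0}$, see Lemma~\ref{lemscale}. For the lower bound,
we apply Theorem~\ref{thmlower} with
\[ K=M\:,\qquad\eta=\eta_0\:,\qquad\ell=M^2\:,\qquad J=M^\varepsilon\Z^2\cap[0,M^2]^2\:. \]
The potential is supported in a cube of side~$10M^2$. It satisfies $|F|\le C_1/M$ and
$N\ge cM^{7-3\varepsilon}$. We now translate it and apply~\eqref{scaling} with
$\lambda^2=F_0M/C_1$. Then $|F|\le F_0$, and the cube has side~$L$ if $M$ is chosen such that
$F_0L^2=100\,C_1M^3$. The condition on the mass becomes $m^2\le\nu_0F_0M/C_1$. This condition and the
lower bounds on~$M$ hold if $C_\varepsilon$ is large.
\end{proof}

For fixed~$m$ and~$F_0$, the maximal number of pairs per unit of space-time volume therefore grows at
least like $L^{2/3-2\varepsilon}$. This is so even if $F_0$ lies far below the critical
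field strength~$m^2$. In particular, there is no inequality $N\le\int w(F(x))\,d^4x$ for general
fields with a function~$w$ which vanishes at $F=0$ and is bounded nearby.

\section{Consequences for the Fermionic Projector}\label{sec6}
The construction in~\cite{FG} defines the Dirac sea from the sign of an operator~$\tilde k$. This sign
is computed as a formal power series in the operator~$X$ by which $\tilde k^2$ differs from the identity.
The non-perturbative counterparts of these operators are
\begin{equation}\label{ktilde}
\tilde\Sigma=\frac12\big(\Sigma+S^*\Sigma S\big)\:,\qquad X=\tilde\Sigma^2-1\:,\qquad
P=1_{(-\infty,0)}(\tilde\Sigma)\:.
\end{equation}
A non-perturbative construction of the fermionic projector for smooth, decaying potentials
is given in~\cite{FMR}.

\begin{Remark}[\bf Relation to the causal perturbation expansion] \em
The following computation with formal power series motivates~\eqref{ktilde}; it is not used in any
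proof. We use the notation of~\cite[Section~2]{FG}, where $p$ acts as the identity and $k$
corresponds to~$\Sigma$. With $Z=\pi kbp$, the expansion given there reads
\[ \tilde k=(1+kZkZ)^{\frac12}\,(1+Z^2)^{-1}\,k\,(1+kZkZ)^{\frac12}\:, \]
and the scattering operator is $S=(1+iZ)(1-iZ)^{-1}$. Hence $\tilde k$ is similar to
\[ (1+iZ)^{-1}\,(k+ZkZ)\,(1-iZ)^{-1}=\frac12\big(k+S^{-1}kS\big)\:. \]
\hfill$\Diamond$
\end{Remark}

\begin{Prp}
If the right side of~\eqref{upper} is finite, then $X\le0$ is of trace class, and
\[ \tr X=-2N\:,\qquad\dim\ker\tilde\Sigma\le2N\:,\qquad\|P-P_-\|_\HS^2\le2N\:. \]
If $N<\frac12$, then $\tilde\Sigma$ is invertible, and the binomial series for
$\sgn\tilde\Sigma=\tilde\Sigma\,(1+X)^{-1/2}$ converges in norm.
\end{Prp}
\begin{proof}
Since $\Sigma$ and $S^*\Sigma S$ are involutions, $X=-\frac14(S^*\Sigma S-\Sigma)^2$. Theorem~\ref{thmupper}
and~\eqref{Ndef} give the trace. The bound on the kernel and the last claim follow because $X=-1$ on
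$\ker\tilde\Sigma$ and $\|X\|\le2N$. Using that $(1-|x|)^2\le1-x^2$ for $|x|\le1$, we obtain
$\|(1-2P)-\tilde\Sigma\|_\HS^2\le2N$. Moreover, $\|\tilde\Sigma-\Sigma\|_\HS^2=2N$. As
$\Sigma=1-2P_-$, the triangle inequality gives the remaining bound.
\end{proof}

Thus the operator~$X$, which makes the rescaling necessary, is controlled in trace norm by the
gauge invariant quantity on the right side of~\eqref{main}. The fermionic projector differs from the
incoming sea by a Hilbert--Schmidt operator, however strong the field is. On the other hand,
Corollary~\ref{corsharp} shows that the trace of~$X$ can be arbitrarily large for a field which is
arbitrarily weak at every point and in the mean. The reason is that the sea can retain the phase
of a pair over the entire duration of the field.

\appendix
\section{Construction of the Channel Potential}\label{appA}
\begin{proof}[Proof of Lemma~\ref{lemchannel}]
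Let $e(k,\nu,W)$ denote the bottom of the spectrum of $k^{-1}(-\Delta+\nu)+W$ on $L^2(\R^2)$,
defined as a quadratic form. For the Coulomb potential $W_\infty=-1/|y|$, the ground state is simple and
isolated, and
\[ e(k,0,W_\infty)=-k\:,\qquad w_k(y)^2=\frac{2k^2}\pi\,e^{-2k|y|}\:. \]
Thus~\eqref{flat} holds exactly. We have to preserve this property to order~$n$ while smoothing the
potential, including the mass and adding a well for the opposite charge.

The function $\partial_k^jw_k^2|_{k=1}$ is $e^{-2|y|}$ times a polynomial in~$|y|$ of degree
exactly~$j$. These functions are linearly independent on the annulus $1<|y|<2$. We can therefore choose
real, smooth functions $u_2,\ldots,u_n$ with compact support in this annulus such that
$\int u_i\,\partial_k^jw_k^2|_{k=1}=\delta_{ij}$ for $2\le i,j\le n$. We set
$u_\tau=\sum_i\tau_iu_i$ and
\[ \Phi_\infty(\nu,\tau)=\Big(\partial_k^j\,e(k,\nu,W_\infty+u_\tau)\big|_{k=1}\Big)_{j=2,\ldots,n}\:. \]
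Then $\Phi_\infty(0,0)=0$, and by first order perturbation theory, $\partial_\tau\Phi_\infty(0,0)$ is the
identity matrix.

For $r\ge4$, let $W_r$ be the product of~$W_\infty$ with a smooth cutoff with values in~$[0,1]$ which
is supported in $1/r<|y|<r$ and equals one for $2/r\le|y|\le r/2$. With $y_r=(3r,0)$, we introduce
\[ V_{r,\tau}(y)=(W_r+u_\tau)(y)-(W_r+u_\tau)(y_r-y)\:. \]
This potential is smooth, compactly supported and odd under $y\mapsto y_r-y$. If
$\|u_\tau\|_\infty\le\frac12$, then $W_r+u_\tau\le0$, and thus $V_{r,\tau}\ge W_\infty+u_\tau$.
Equality holds for $2/r\le|y|\le r/2$. Since $C_0^\infty(\R^2\setminus\{0\})$ is dense in
$H^1(\R^2)$, the min-max principle gives
\begin{equation}\label{conv}
\lim_{r\to\infty}e(k,\nu,V_{r,\tau})=e(k,\nu,W_\infty+u_\tau)\:.
\end{equation}
It also shows that at $(k,\nu,\tau)=(1,0,0)$, the ground state is separated from the rest of the spectrum
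by a gap which is uniform for large~$r$.

We have $|V_{r,0}|\le|y|^{-1}+|y-y_r|^{-1}$. Hence $V_{r,0}$ is infinitesimally form bounded with
respect to~$-\Delta$, uniformly in~$r$. Varying $(k,\nu,\tau)$ is therefore a perturbation of relative
form bound $O(|k-1|+|\nu|+|\tau|)$, again uniformly in~$r$. By analytic perturbation theory for
forms~\cite[Chapter~VII, \S4]{kato}, the functions $e(k,\nu,V_{r,\tau})$ extend holomorphically to a
fixed polydisc around $(1,0,0)$, on which they are uniformly bounded. According to Vitali's theorem,
\eqref{conv} holds locally uniformly there, together with all derivatives.

Consequently, the maps~$\Phi_r$ obtained by replacing $W_\infty+u_\tau$ with~$V_{r,\tau}$ converge
to~$\Phi_\infty$ in~$C^1$ near the origin. We fix a small ball of real~$\tau$, then a large~$r$ and a
small~$\nu_0$. For $0\le\nu\le\nu_0$, the map $\tau\mapsto\tau-\Phi_r(\nu,\tau)$ is a contraction of
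this ball, and its fixed point $\tau(\nu)$ depends continuously on~$\nu$. We set
$V_\nu=V_{r,\tau(\nu)}$ and $y_*=y_r$. Then the $k$-derivatives of~$e$ of the orders $2,\ldots,n$
vanish at $k=1$, and Taylor's formula gives~\eqref{flat}. Finally, $e(k)$ is close to~$-1$ if the ball,
$\nu_0$ and~$s_0$ are small and $r$ is large.
\end{proof}

\end{document}
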